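\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}

\begin{document}

\title{Concircular tensors, Connecting Coordinates and A Short Proof of
The KEM Separation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rajaratnam and McLenaghan that every
orthogonal separable web in a space of constant curvature, of any dimension and
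signature, is a Kalnins-Eisenhart-Miller (KEM) web. Earlier proofs classify the
separable metrics and then read off a concircular tensor. We write the tensor
down directly. We first show that the metric is either a product or has a
coordinate on which every other metric coefficient depends. In the first case
the tensor is a projection. In the second it is given by a one-line formula,
which is verified by a single curvature identity. Finally we obtain the theorem
by induction on the dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

The study of orthogonal separation of the geodesic Hamilton-Jacobi equation by
means of Killing tensors goes back to Eisenhart \cite{Eis34}. Starting from his
equations, Kalnins and Miller listed the separable coordinates on Riemannian
spaces of constant curvature \cite{KM86,Kal86}. Benenti and Crampin showed that
coordinates such as the elliptic ones are governed by a single conformal Killing
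tensor of a special type \cite{Ben05,Cra03}, now also called a \emph{concircular
tensor}.

Rajaratnam and McLenaghan brought these results together in \cite{RM14a} through
the notion of a \emph{KEM web}. Such a web consists of the one dimensional
eigenspaces of a concircular tensor, together with webs of the same kind on the
integral manifolds of its other eigenspaces. Their main theorem says that a space
of constant curvature has no other separable webs. It rests on the \emph{KEM
separation theorem}, which asserts that separable coordinates in such a space
always diagonalize a non-trivial concircular tensor.

The proofs of the KEM separation theorem known to us all pass through a
classification of metrics. In \cite{RM14a} the Riemannian case is referred to the
list of Kalnins and Miller. The general case is proved in \cite{RM14b}, which is
the work closest to ours. There Eisenhart's equations are integrated, and a case
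analysis shows that the metric is a product or has a so-called connecting
coordinate. The remaining functional equations are then solved. This leaves one
family of metrics which in general has no concircular tensor, and constant
curvature is imposed in a further calculation. Earlier, Crampin had obtained the
tensor under an additional hypothesis \cite[Proposition~6]{Cra03}. More recently
Bolsinov, Konyaev and Matveev gave an explicit list of the separable metrics in
every signature \cite{BKM22}, by reduction to their classification of Frobenius
pencils \cite{BKM21}.

In this article we prove both theorems without finding the metrics. Suppose
$g=\sum g_i\,\dd x_i^2$ in separable coordinates. If $\pa_1 g_j\neq0$ for all
$j>1$, we let $f(x_1)$ be the restriction of $g_2$ to an $x_1$-line and show that
\begin{equation}\label{eq:intro}
  \lambda_1=f,\qquad \lambda_j=f-f'\,\frac{g_j}{\pa_1g_j}\quad(j>1)
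\end{equation}
are the eigenfunctions of a concircular tensor. If no coordinate has this
property, then near a generic point the metric is a product, and the projection
onto a factor will do.

The equations we start from are Eisenhart's. The alternative between products and
connecting coordinates is due to \cite{RM14b}, and the ordering of the coordinates
by which we prove it corresponds to the rooted forests of \cite{BKM21,BKM22}. Our
contribution is to obtain this alternative from one maximal choice, and to replace
the rest of the classification by the direct verification of \eqref{eq:intro}. We
use no result of \cite{RM14a,RM14b,BKM21,BKM22}.

Section~\ref{sec:prelim} collects definitions and classical formulas.
Section~\ref{sec:construct} constructs the concircular tensor near a generic
point, and Section~\ref{sec:main} deduces the two theorems at every point.

\section{Preliminaries and Notation}\label{sec:prelim}

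Throughout, $(M,g)$ is a smooth pseudo-Riemannian manifold of dimension $n$. A
\emph{tensor} is a symmetric $2$-tensor field. We identify it with an endomorphism
of $TM$ by means of $g$, so that the metric becomes the identity, denoted $G$.
There is no summation convention.

\subsection{Separable webs and KEM webs}

A tensor $K$ is a \emph{Killing tensor} (KT) if $\nabla_{(k}K_{ij)}=0$. It is a
\emph{characteristic Killing tensor} (ChKT) if, in addition, its eigenvalues are
real and simple at each point, and near each point there are coordinates in which
$g$ and $K$ are diagonal. A \emph{separable web} is the family of the $n$
eigenspaces of a ChKT. These are the orthogonal webs in whose coordinates the
geodesic Hamilton-Jacobi equation separates \cite{Eis34,Ben97}.

A tensor $L$ is a \emph{concircular tensor} (CT) if
\begin{equation}\label{eq:CTdef}
  2\nabla_kL_{ij}=\alpha_ig_{jk}+\alpha_jg_{ik}
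\end{equation}
for some $1$-form $\alpha$. Taking a trace gives $\alpha=\dd\tr L$. We call $L$
\emph{non-trivial} if it is not a multiple of $G$, and \emph{orthogonal} if it is
diagonalizable over $\mathbb R$ at each point.

\begin{definition}[KEM web \cite{RM14a}]
In dimension one, the unique web is a KEM web. For $n>1$, take a non-trivial
orthogonal CT, and for each of its multidimensional eigenspaces take a KEM web on
an integral manifold. Lift these webs to $M$ through the local product structure
defined by the eigenspaces. The lifts and the one dimensional eigenspaces together
form a \emph{KEM web}.
\end{definition}

\subsection{Orthogonal coordinates}

By a \emph{box} we mean a chart whose range is a product of open intervals and in
which $g=\sum_i g_i\,\dd x_i^2$. The functions $g_i$ may have either sign. We put
\[
  a_{ij}:=\pa_i\log|g_j| .
\]
A diagonal tensor is described by its eigenfunctions on $\pa_1,\dots,\pa_n$.

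\begin{lemma}[Diagonal Killing and concircular tensors]\label{lem:diag}
A diagonal tensor $K$ with eigenfunctions $\eta_i$ is a KT iff
\begin{equation}\label{eq:KT}
  \pa_i\eta_j=(\eta_j-\eta_i)a_{ij}\qquad\text{for all }i,j .
\end{equation}
A diagonal tensor $L$ with eigenfunctions $\lambda_i$ is a CT iff
\begin{equation}\label{eq:CT}
  \pa_i\lambda_j=0,\qquad \pa_i\lambda_i=(\lambda_i-\lambda_j)a_{ij}
  \qquad\text{for all }i\neq j .
\end{equation}
In the latter case $\tr(L)G-L$ is a KT.
\end{lemma}

\begin{proof}
$K$ is a KT iff $\sum\eta_jp_j^2/g_j$ Poisson commutes with $\sum p_j^2/g_j$. Up
to sign their bracket is
\[
  2\sum_{i,j}\frac{p_ip_j^2}{g_ig_j}\bigl(\pa_i\eta_j-(\eta_j-\eta_i)a_{ij}\bigr),
\]
which gives \eqref{eq:KT}. Next, $\nabla_kL_{jj}=g_j\pa_k\lambda_j$, and for
$i\neq j$
\[
  2\nabla_kL_{ij}=2(\lambda_i-\lambda_j)\,g(\nabla_k\pa_i,\pa_j)
  =(\lambda_i-\lambda_j)(\delta_{kj}g_ja_{ij}-\delta_{ki}g_ia_{ji}).
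\]
Thus \eqref{eq:CTdef} reads $\pa_k\lambda_j=\delta_{kj}\alpha_j$ and
$(\lambda_i-\lambda_j)a_{ij}=\alpha_i$, which is \eqref{eq:CT}. Finally,
\eqref{eq:CT} implies \eqref{eq:KT} for $\eta_j=\tr L-\lambda_j$.
\end{proof}

We also need the curvature of a diagonal metric \cite[\S37]{Eis26}. For distinct
indices set
\[
  B_{ijk}:=a_{ik}a_{jk}-a_{ij}a_{jk}-a_{ji}a_{ik},\qquad
  F_{ij}:=\frac{2\pa_ia_{ij}+a_{ij}^2-a_{ij}a_{ii}}{g_i}.
\]
Then $g$ has constant curvature $\kappa$ iff Lam\'e's equations hold:
\begin{align}
  2\pa_ia_{jk}+B_{ijk}&=0 &&(i,j,k\text{ distinct}),\label{eq:L1}\\
  F_{ij}+F_{ji}+\sum_{l\neq i,j}\frac{a_{li}a_{lj}}{g_l}&=-4\kappa
  &&(i\neq j).\label{eq:L2}
\end{align}
Indeed, the left side of \eqref{eq:L1} is a non-zero multiple of $R_{ikkj}$, and
that of \eqref{eq:L2} is $-4$ times the sectional curvature of the $(i,j)$
coordinate plane. The components with four distinct indices always vanish.

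\begin{proposition}[Eisenhart's equations \cite{Eis34}]\label{prop:Eis}
Suppose a ChKT is diagonal on a box of constant curvature. Then for distinct
indices
\begin{align}
  \pa_ja_{ij}&=-a_{ij}a_{ji},\label{eq:E1}\\
  \pa_ia_{jk}&=0,\label{eq:E2}\\
  a_{ik}a_{jk}&=a_{ij}a_{jk}+a_{ji}a_{ik}.\label{eq:E3}
\end{align}
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:KT}, and using $\pa_j\eta_j=0$ and
$\pa_ia_{jk}=\pa_ja_{ik}$, we find
\begin{align*}
  0&=\pa_j\pa_i\eta_j=(\eta_j-\eta_i)(\pa_ja_{ij}+a_{ij}a_{ji}),\\
  0&=\pa_i\pa_j\eta_k-\pa_j\pa_i\eta_k=(\eta_j-\eta_i)(B_{ijk}-\pa_ia_{jk}).
\end{align*}
Since $\eta_i\neq\eta_j$, we get \eqref{eq:E1} and $\pa_ia_{jk}=B_{ijk}$. By
\eqref{eq:L1} both sides of the last equation vanish.
\end{proof}

\subsection{Killing tensors in Spaces of Constant Curvature}

The following standard result serves only to pass from generic points to arbitrary
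ones. A \emph{model space} is a pseudo-Euclidean space or a non-degenerate central
hyperquadric in one.

\begin{theorem}[Killing tensors of model spaces \cite{Tho86}, cf.\ \cite{MMS04}]
\label{thm:Tho}
On a connected open subset of a model space, every KT is a linear combination,
with constant coefficients, of symmetric products of Killing vectors of the model
space.
\end{theorem}

These Killing vectors are real analytic and globally defined. A connected and
simply connected space of constant curvature $M$ has a local isometry into a model
space, its developing map, and this makes $(M,g)$ real analytic. Hence every KT on
$M$ is analytic. Moreover, a KT given on a connected open set on which the
developing map is injective extends to a KT on $M$.

\section{Concircular tensors in Separable Coordinates}\label{sec:construct}

In this section $n>1$, and we work on a box of constant curvature $\kappa$ on
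which a ChKT is diagonal. Following \cite{RM14b}, we call $x_r$ a
\emph{connecting coordinate} if $a_{rj}$ is nowhere zero for every $j\neq r$.

\subsection{Products and connecting coordinates}

\begin{lemma}[Product or connecting coordinate, cf.\ \cite{RM14b}]\label{lem:alt}
Suppose that each $a_{ij}$ with $i\neq j$ is either identically zero or nowhere
zero. Then either there is a connecting coordinate, or there is a non-empty proper
subset $D\subset\{1,\dots,n\}$ such that $a_{jk}=a_{kj}=0$ for all $j\in D$ and
$k\notin D$.
\end{lemma}

\begin{proof}
Let $D_i:=\{i\}\cup\{j\neq i: a_{ij}\neq0\}$. For distinct $i,j,k$, equation
\eqref{eq:E3} shows that $a_{ik}=0$ implies $a_{ij}a_{jk}=0$. Hence $j\in D_i$
implies $D_j\subseteq D_i$.

Choose $r$ such that $D:=D_r$ has the largest number of elements. If $D$ contains
every index, then $x_r$ is connecting. Otherwise let $j\in D$ and $k\notin D$.
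Then $a_{jk}=0$, because $D_j\subseteq D$. Also $a_{kr}=0$, since otherwise $D_k$
would contain $D\cup\{k\}$. If $j\neq r$, then \eqref{eq:E3} gives
$a_{rj}a_{kj}=a_{rk}a_{kj}+a_{kr}a_{rj}=0$, so $a_{kj}=0$ as well.
\end{proof}

\subsection{The tensor of a connecting coordinate}

The next proposition is the main step of the proof.

\begin{proposition}[The concircular tensor of a connecting coordinate]
\label{prop:conn}
Suppose $x_1$ is a connecting coordinate. Fix a point $\bar x$ of the box and let
$f(x_1):=g_2(x_1,\bar x_2,\dots,\bar x_n)$. Then the diagonal tensor with
eigenfunctions
\[
  \lambda_1=f,\qquad \lambda_j=f-\frac{f'}{a_{1j}}\quad(j>1)
\]
is a non-trivial CT.
\end{proposition}

\begin{proof}
Put $u_1:=0$ and $m_1:=1$, and for $j>1$ put
\[
  u_j:=-\frac1{a_{1j}},\qquad m_j:=u_ja_{j1}.
\]
Then $\lambda_j=f+f'u_j$ for all $j$.

\medskip\noindent\textbf{Step 1.} The $u_j$ satisfy
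\begin{align}
  (u_i-u_j)a_{ij}&=m_i &&(i\neq j),\label{eq:u1}\\
  \pa_iu_j&=\delta_{ij}m_i &&(i>1).\label{eq:u2}
\end{align}
If $i=1$ or $j=1$, then \eqref{eq:u1} holds by definition. Otherwise multiply the
instance $a_{1j}a_{ij}=a_{1i}a_{ij}+a_{i1}a_{1j}$ of \eqref{eq:E3} by $-u_iu_j$ to
get $u_ia_{ij}=u_ja_{ij}+m_i$. Equation \eqref{eq:u2} is trivial for $j=1$. For
$j>1$ it follows from \eqref{eq:E2} if $j\neq i$, and from \eqref{eq:E1} if $j=i$.

\medskip\noindent\textbf{Step 2.} Put $\phi_1:=0$, and for $j>1$ put
\[
  \phi_j:=a_{1j}(1+\pa_1u_j)=a_{1j}+\pa_1\log|a_{1j}|=\frac{\pa_1^2g_j}{\pa_1g_j}.
\]
We claim that $\phi_2=\dots=\phi_n$, and that this function depends only on $x_1$.

Differentiate \eqref{eq:u1} with respect to $x_i$. Using \eqref{eq:u2} if $i>1$,
and the definition of $\phi_j$ if $i=1$, we obtain
\[
  (u_i-u_j)\pa_ia_{ij}=\pa_im_i-m_ia_{ij}+\delta_{i1}\phi_j .
\]
Together with \eqref{eq:u1}, this gives for distinct $i,j,l$
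\begin{align*}
  (u_i-u_j)F_{ij}
   &=\frac{2\pa_im_i-m_ia_{ii}-m_ia_{ij}+2\delta_{i1}\phi_j}{g_i},\\
  (u_i-u_j)a_{li}a_{lj}
   &=\bigl((u_l-u_j)-(u_l-u_i)\bigr)a_{li}a_{lj}=m_l(a_{li}-a_{lj}).
\end{align*}
Therefore \eqref{eq:L2}, multiplied by $u_i-u_j$, takes the form
\begin{equation}\label{eq:key}
  W_i-W_j=\frac2{g_1}\,(\delta_{j1}\phi_i-\delta_{i1}\phi_j),
\end{equation}
where
\[
  W_i:=4\kappa u_i+\frac{2\pa_im_i-m_ia_{ii}}{g_i}
       +\sum_{l\neq i}\frac{m_la_{li}}{g_l}.
\]
(The term $l=j$ of $W_i$ comes from $F_{ji}$, and the term $l=i$ of $W_j$ comes
from $F_{ij}$.) Taking $i,j>1$ in \eqref{eq:key} shows that $W_2=\dots=W_n$.
Taking $j=1$ then shows that $\phi_i=\frac12g_1(W_i-W_1)$ is the same function
$\phi$ for all $i>1$. Lastly, for each $j>1$, two uses of \eqref{eq:E1} give
\[
  \pa_j\phi=\pa_ja_{1j}+\pa_1\pa_j\log|a_{1j}|=-a_{1j}a_{j1}-\pa_1a_{j1}=0 .
\]
This proves the claim.

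\medskip\noindent\textbf{Step 3.} Since $\phi=\pa_1^2g_2/\pa_1g_2$ depends only on
$x_1$, we have $f''=\phi f'$. Hence for $j>1$
\[
  \pa_1\lambda_j=f'(1+\pa_1u_j+\phi u_j)=0,
\]
by the definition of $\phi_j$. With \eqref{eq:u2} and $\pa_1\lambda_1=f'm_1$, this
shows that $\pa_i\lambda_j=\delta_{ij}f'm_i$ for all $i,j$. By \eqref{eq:u1},
$(\lambda_i-\lambda_j)a_{ij}=f'm_i$ for $i\neq j$. Thus \eqref{eq:CT} holds. The
tensor is non-trivial because $\lambda_2-\lambda_1=f'u_2$, and neither factor
vanishes.
\end{proof}

\begin{example}[Cylindrical coordinates on the $3$-sphere]
For $g=\dd x_1^2+\sin^2x_1\,\dd x_2^2+\cos^2x_1\,\dd x_3^2$ with $0<x_1<\pi/2$, we
have $a_{12}=2\cot x_1$, $a_{13}=-2\tan x_1$ and $f=\sin^2x_1$. The proposition
gives $(\lambda_1,\lambda_2,\lambda_3)=(\sin^2x_1,0,1)$.
\end{example}

\section{Main Application: Separable Webs in Spaces of Constant Curvature}
\label{sec:main}

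We can now prove the main theorem of \cite{RM14a}. As in that article, the
statement is local.

\begin{theorem}[Separable Webs in Spaces of Constant Curvature]\label{thm:main}
Let $M$ be a space of constant curvature of any dimension and signature. Then
every separable web on $M$ is a KEM web in a neighborhood of each point.
\end{theorem}

We first extend the tensor of the previous section.

\begin{theorem}[KEM Separation Theorem]\label{thm:KEM}
Let $K$ be a ChKT on a connected and simply connected space of constant curvature
$M$ with $n>1$. Then $M$ carries a non-trivial CT which leaves every eigenspace of
$K$ invariant.
\end{theorem}

\begin{proof}
Take a box on which $K$ is diagonal, and a point in it at which the number of
non-zero $a_{ij}$ with $i\neq j$ is largest. On a small box $U$ about this point
the non-zero ones remain non-zero, so by maximality the others vanish identically.
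We take $U$ so small that the developing map is injective on it.
Lemma~\ref{lem:alt} leaves two cases.

\begin{description}
\item[Case 1] There is a connecting coordinate. After relabeling,
Proposition~\ref{prop:conn} gives a non-trivial diagonal CT $L$ on $U$.
\item[Case 2] There is a subset $D$ as in the lemma. Put $\lambda_j=1$ for
$j\in D$ and $\lambda_j=0$ for $j\notin D$. Then \eqref{eq:CT} holds, and again we
have a non-trivial diagonal CT $L$ on $U$.
\end{description}

By Lemma~\ref{lem:diag}, $K':=\tr(L)G-L$ is a KT on $U$. By
Theorem~\ref{thm:Tho} it extends to an analytic KT on $M$, and so
$L=\frac{\tr K'}{n-1}G-K'$ extends analytically too. The tensor $K$ is also
analytic. Equation \eqref{eq:CTdef} with $\alpha=\dd\tr L$ and the equation
$KL=LK$ hold on $U$, hence on all of $M$. Since the eigenvalues of $K$ are simple,
$L$ preserves each of its eigenspaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
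We show by induction on $n$ that if a ChKT $K$ is diagonal on a box of constant
curvature $\kappa$, then the coordinate web of the box is a KEM web. For $n=1$
this holds by definition.

For $n>1$, Theorem~\ref{thm:KEM} applied to the box gives a non-trivial diagonal
CT $L$. By \eqref{eq:CT},
\[
  \dd(\lambda_i-\lambda_j)=(\lambda_i-\lambda_j)(a_{ij}\,\dd x_i+a_{ji}\,\dd x_j)
  \qquad(i\neq j).
\]
This is a linear homogeneous equation along any curve, so $\lambda_i-\lambda_j$
vanishes everywhere or nowhere. Each eigenspace of $L$ is therefore spanned by the
$\pa_i$ with $i$ in a fixed set $I$, and $|I|<n$. Its integral manifolds are the
slices on which the $x_l$ with $l\notin I$ are constant.

Suppose $|I|>1$, and let $N$ be such a slice. Each $\lambda_i$ depends only on
$x_i$, so the common value $e$ of the $\lambda_i$ with $i\in I$ is constant. For
$i\in I$ and $l\notin I$, equation \eqref{eq:CT} now gives $a_{il}=0$ and
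$a_{li}=\lambda_l'/(\lambda_l-e)$. Hence for $i,j\in I$ the quantity
\[
  c:=\frac14\sum_{l\notin I}\frac{a_{li}a_{lj}}{g_l}
    =\frac14\sum_{l\notin I}\frac{(\lambda_l')^2}{(\lambda_l-e)^2g_l}
\]
is independent of $i,j$ and is constant on $N$. So the induced metric
$\sum_{i\in I}g_i\,\dd x_i^2$ satisfies \eqref{eq:L1}, and satisfies \eqref{eq:L2}
with $\kappa+c$ in place of $\kappa$. That is, $N$ has constant curvature. The
equations \eqref{eq:KT} with $i,j\in I$ say that $K$ restricts to a ChKT on $N$.
By the induction hypothesis, the coordinate web of $N$ is a KEM web.

The lift of this web consists of the lines spanned by the $\pa_i$ with $i\in I$.
These lifts and the one dimensional eigenspaces of $L$ make up the coordinate web
of the box, which is therefore a KEM web.
\end{proof}

\begin{remark}[Potentials]
By Benenti's theorem \cite{Ben97}, a potential $V$ separates in a web iff
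$\dd(K\dd V)=0$ for a ChKT $K$ of that web. For any diagonal KT, \eqref{eq:KT}
gives
\[
  \dd(K\dd V)(\pa_i,\pa_j)
  =(\eta_j-\eta_i)(\pa_i\pa_jV+a_{ij}\pa_jV+a_{ji}\pa_iV).
\]
So if this equation holds for a ChKT, then it holds for $\tr(L)G-L$ and on every
slice $N$ above. This is the fact on which the completeness of the separation
algorithm of \cite{RM14a} depends.
\end{remark}

Theorem~\ref{thm:KEM} applies near every point of any space of constant curvature.
The following example shows that the global statement can fail when $M$ is not
simply connected.

\begin{example}[A web with no global concircular tensor]
On the region $y>z$ of $\mathbb R^3$ let
\[
  g=\dd t^2+e^{2t}(e^y-e^z)(\dd y^2-\dd z^2).
\]
In the variables $y=\xi+\zeta$, $z=\xi-\zeta$, the metric
$(e^y-e^z)(\dd y^2-\dd z^2)$ equals $8e^\xi\sinh\zeta\,\dd\xi\,\dd\zeta$. It is
flat, so $g$ has curvature $-1$. By \eqref{eq:KT}, the eigenfunctions
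$(0,e^{2t+z},e^{2t+y})$ define a ChKT $K$. Both $g$ and $K$ descend to the quotient
by $(t,y,z)\mapsto(t-1,y+2,z+2)$. By \eqref{eq:CT}, every diagonal CT has
eigenfunctions $(b_0+b_1e^{2t},b_0,b_0)$ with constants $b_0,b_1$. It descends only
if $b_1=0$, that is, only if it is trivial.
\end{example}

\section{Conclusion}

We have proved the KEM separation theorem, and with it that separable webs in
spaces of constant curvature are KEM webs, from the equations of Eisenhart and
Lam\'e. Eisenhart's equations supply a product decomposition or a connecting
coordinate. In the second case they also supply all the equations for a
concircular tensor except those in the connecting direction, and the identity
\eqref{eq:key} supplies these. The argument does not depend on the signature or on
the sign of the curvature. It does not produce a list of the separable metrics,
for which we refer to \cite{Kal86,RM14b,BKM22}.

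\end{document}
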